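\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks=false]{hyperref}
\usepackage{parskip}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ricci}{\mathrm{Ric}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Hmin}{\underline{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sO}{\mathsf{O}}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}
\newtheorem{informaltheorem}{Informal Theorem}
\newtheorem{proposition}{Proposition}
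\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title[Exact Rate of the Diffusion Approximation]{The Exact Rate of the Diffusion Approximation to Same Marginal Schr\"odinger Bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mulcahy and Pal showed that the Schr\"odinger bridge at temperature $\eps$ from a measure $\mu$ on a manifold to itself is within $o(\eps^2)$, in symmetric relative entropy, of the two point law of the stationary Langevin diffusion of $\mu$. We find the exact asymptotics. After division by $\eps^4$, each of the two relative entropies converges to $\frac1{144}\int|\nabla^2\psi|^2d\mu\in[0,\infty]$, where $\psi$ is the difference of the reciprocal characteristics of the target and reference processes. For a Brownian reference, or on a compact manifold, this needs no hypothesis beyond the standing ones of Mulcahy and Pal. For other references we ask that the reference drift lie in $L^8(\mu)$, and the exponent $8$ is optimal in our setting. We also obtain the optimal rate $o(\eps^3)$ when $\psi$ has only one derivative.
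\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $(M,g)$ be a complete Riemannian manifold with volume measure $\vol$ and Brownian motion $B^M$. Given two potentials $U$ and $V$, put $\mu=e^{-U}\vol$ and $\m=e^{-V}\vol$, and suppose that $\mu$ has mass one. This paper compares two elements of $\Pi(\mu,\mu)$, the set of couplings of $\mu$ with itself. The first is built from the \textbf{reference process}
\begin{align}\label{eq:ref}
dX_t=-\tfrac12\nabla V(X_t)\,dt+dB^M_t .
\end{align}
If $R_{0\eps}$ is the law of $(X_0,X_\eps)$ when $X_0\sim\m$, and $H$ is relative entropy, then the same marginal Schr\"odinger bridge \cite{Leo14} is
\[
\pi^\eps:=\argmin_{\pi\in\Pi(\mu,\mu)}H(\pi|R_{0\eps}).
\]
The second coupling, $\ell_\eps$, is the law of $(X_0,X_\eps)$ for the stationary \textbf{target process}
\begin{align}\label{eq:target}
dX_t=-\tfrac12\nabla U(X_t)\,dt+dB^M_t,\qquad X_0\sim\mu .
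\end{align}
Their discrepancy $J_\eps:=H(\pi^\eps|\ell_\eps)+H(\ell_\eps|\pi^\eps)$ is governed by the difference of the \textbf{reciprocal characteristics},
\[
\psi:=\cU-\cV,\qquad \cU=\tfrac18|\nabla U|^2-\tfrac14\Delta U,\qquad \cV=\tfrac18|\nabla V|^2-\tfrac14\Delta V .
\]

Agarwal, Harchaoui, Mulcahy and Pal \cite[Theorem 1]{AHMP25} proved that $J_\eps=o(\eps^2)$ on Euclidean space with $V=0$. Mulcahy and Pal \cite[Theorem 1]{MP25} extended this to manifolds and general $V$. Their later work \cite{MP26}, which concerns different marginals, quotes the same rate. For the standard Gaussian on $\mathbb R$, however, an explicit computation in \cite{AHMP25} gives $J_\eps\sim\eps^4/1152$. Our main result determines when the fourth order rate holds, and with what constant.

\begin{informaltheorem}[Informal Statement of Theorem \ref{thm:main}]
Assume lower curvature bounds. If $|\nabla V|\in L^8(\mu)$, in particular if $V=0$ or $M$ is compact, then
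\begin{align}\label{eq:main}
\lim_{\eps\downarrow0}\frac{H(\pi^\eps|\ell_\eps)}{\eps^4}=\lim_{\eps\downarrow0}\frac{H(\ell_\eps|\pi^\eps)}{\eps^4}=\frac1{144}\int_M|\nabla^2\psi|^2\,d\mu\quad\text{in }[0,\infty].
\end{align}
\end{informaltheorem}

Thus $J_\eps=O(\eps^4)$ if and only if the distributional Hessian of $\psi$ lies in $L^2(\mu)$. For the standard Gaussian $\psi''=1/4$, and \eqref{eq:main} returns the constant $1/1152$.

The potentials in \cite{MP25} are of class $C^3$, so $\psi$ need only be $C^1$ and the limit \eqref{eq:main} may be infinite. The rate $o(\eps^2)$ improves in that case too.

\begin{informaltheorem}[Informal Statement of Theorems \ref{thm:three} and \ref{thm:sharp}]
The hypotheses under which \cite{MP25} obtains $o(\eps^2)$ imply $J_\eps=O(\eps^3)$. If $|\nabla\psi|\in L^2(\mu)$ and $|\nabla V|\in L^6(\mu)$, then $J_\eps=o(\eps^3)$. No better rate holds for all $C^3$ potentials, even on the circle. Moreover, \eqref{eq:main} can fail when $|\nabla V|\in L^p(\mu)$ for every $p<8$.
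\end{informaltheorem}

Other small temperature expansions are known. Conforti and Tamanini \cite{CT21} expand the entropic cost to second order. Yao, Kim and Schiebinger \cite{YKS26} expand the cost and the Schr\"odinger potentials to every order for nearby smooth positive marginals on the torus, and remark that their analysis extends to compact manifolds. Such expansions offer another route to the rate for very smooth data on a compact space. We do not expand the potentials, and this lets us reach the exact regularity threshold and noncompact $M$.

We start, as \cite{AHMP25,MP25} do, from the cancellation of the potentials in $J_\eps$. What remains is a Feynman--Kac expectation of $\int_0^\eps\psi(X_t)dt$ given the endpoints. Functions of one endpoint also cancel, so this integral may be replaced by its error under the trapezoid rule. Along a typical path that error has size $\eps^{3/2}$, but its leading term has conditional mean zero. The next term is $-\eps^2/12$ times a centered Gaussian quadratic form in $\nabla^2\psi$, and its variance is the leading term of $J_\eps$. Most of the work goes into justifying this linearization with no exponential moments of $\psi$.

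\subsection{Outline of Paper}
Section \ref{sec:prelim} fixes the setting and analyzes the trapezoid error. Section \ref{sec:main} proves Theorems \ref{thm:main} and \ref{thm:three}, and Section \ref{sec:sharp} gives the two counterexamples. Two analytic estimates are proved in the Appendix. We do not address the conjecture in \cite{MP25} on different marginals.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric Setting}
The manifold $M$ is smooth, connected, complete and without boundary. Its distance is $d$, and $d_x=d(x,\cdot)$. Tensors carry the Hilbert--Schmidt norm. Set $W=U-V$. The following is in force throughout.

\begin{assumption}\label{ass}
The potentials $U,V$ are in $C^3(M)$, and for some $K>0$ each of $\ricci$, $\ricci+\nabla^2U$ and $\ricci+\nabla^2V$ is at least $-Kg$. The probability measure $\mu$ has a finite second moment, $W\in L^1(\mu)$, and $|\nabla W|\in L^2(\mu)$.
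\end{assumption}

This is implied by \cite[Assumptions 1 and 2]{MP25}. We need neither compactness nor a global chart, and no lower bound on $\cU$ or $\cV$.

We take $\eps\le1$. Constants $c,C>0$ do not depend on $\eps$ or on points of $M$. We write $\|\cdot\|_p$ for the $L^p$ norm under $\mu$, $\ell_\eps$ or the law of \eqref{eq:target}, as appropriate, and $(f\oplus f)(x,z)=f(x)+f(z)$. By convention $\|\nabla^2\psi\|_2=\infty$ unless the distributional Hessian of $\psi$ is in $L^2(\mu)$. Put
\[
\Phi:=|\nabla U|^2+|\nabla V|^2+|\psi| .
\]
The next proposition, proved in the Appendix, is the reason that no further integrability of $U$ has to be assumed.

\begin{proposition}\label{prop:moments}
Let $q\in\{3,4\}$ and $|\nabla V|\in L^{2q}(\mu)$.
\begin{itemize}
\item[(a)] If $|\nabla\psi|\in L^{2q/3}(\mu)$, then $\Phi\in L^q(\mu)$.
\item[(b)] If $q=4$ and $\|\nabla^2\psi\|_2<\infty$, then $|\nabla\psi|\in L^{8/3}(\mu)$.
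\end{itemize}
\end{proposition}

\subsection{Manifold-Valued Diffusion Processes}
By the curvature bounds, neither \eqref{eq:ref} nor \eqref{eq:target} explodes. Let $R_x$ and $Q_x$ be their laws on $C([0,\eps],M)$ when started from $x$, and let $R_\mu$ and $Q$ be their laws when started from $\mu$. The coordinate process is $X$, and $\E,\E_x$ are expectations under $Q,Q_x$. The measure $Q$ is invariant under the time reversal $\iota$.

The target process has generator $\cL=\frac12\Delta-\frac12\langle\nabla U,\nabla\cdot\rangle$, semigroup $P_t$, and positive symmetric kernel $p_t$ with respect to $\mu$. The reference process has semigroup $S_t$ and kernel $k_t$ with respect to $\m$. By completeness, $C_c^\infty(M)$ is dense in $W^{1,p}(\mu)$ for $1\le p<\infty$, and it is a core for $\Dom(\cL)=\{h\in L^2(\mu):\cL h\in L^2(\mu)\}$.

We identify $T_{X_t}M$ with $T_{X_0}M$ by parallel transport along the path. Let $B$ be the Brownian motion in $T_{X_0}M$ that drives $X$ under $Q$. Since $\cL W=-2\psi-\frac14|\nabla W|^2$, the density of $R_x$ with respect to $Q_x$ up to time $t$ is
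\begin{align}\label{eq:girsanov}
\begin{split}
Z_t&=\exp\Big(\tfrac12\int_0^t\langle\nabla W(X_s),dB_s\rangle-\tfrac18\int_0^t|\nabla W(X_s)|^2ds\Big)\\
&=\exp\Big(\tfrac12W(X_t)-\tfrac12W(X_0)+\int_0^t\psi(X_s)ds\Big).
\end{split}
\end{align}
In particular $H(Q_x|R_x)\le\frac18\int_0^\eps P_t|\nabla W|^2(x)dt$ and $H(Q|R_\mu)\le\frac\eps8\|\nabla W\|_2^2$.

We use the following standard consequences of the curvature bounds; see \cite[Sections 2.2--2.3]{Wan14} and \cite[Sections 4.7 and 5.4--5.6]{BGL14}. They hold for $0<t\le\eps$, and (C1)--(C3) hold for $S_t$ as well.
\begin{itemize}
\item[(C1)] $\Lip(P_th)\le e^{Kt/2}\Lip(h)$ and $\Lip(P_th)\le Ct^{-1/2}\|h\|_\infty$.
\item[(C2)] If $\Lip(h)\le1$, then $P_te^{\lambda h}\le\exp(\lambda P_th+C\lambda^2t)$ for all $\lambda\in\mathbb R$. Hence there is $\gamma_0>0$ such that $P_te^{\gamma h^2/\eps}\le2e^{2\gamma(P_th)^2/\eps}$ for $0\le\gamma\le\gamma_0$.
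\item[(C3)] Let $\kappa(t)=\frac{K}{2(1-e^{-Kt})}\le\frac1{2t}+\frac K2$. For positive $h$ and $p>1$,
\[
(P_th(x))^p\le P_th^p(y)\,e^{\frac p{p-1}\kappa(t)d^2(x,y)},\qquad P_t\log h(x)\le\log P_th(y)+\kappa(t)d^2(x,y).
\]
\item[(C4)] Let $\dot D_t=-\frac12(\ricci+\nabla^2U)(X_t)D_t$ with $D_0=\mathrm{Id}$. Then $|D_tv|\le e^{Kt/2}|v|$, and $\langle\nabla P_th(x),v\rangle=\E_x\langle\nabla h(X_t),D_tv\rangle$ for $h\in C^1_b(M)$.
\end{itemize}
We also use local facts, which come from writing the equations in normal coordinates.
\begin{itemize}
\item[(L)] For both processes and every $k\geq 1$, the $k$th moment of $d(X_0,X_\eps)\wedge1$ is $O(\eps^{k/2})$, and the probability of moving a fixed distance before time $\eps$ is $O(\eps^k)$. Both bounds are uniform over starting points in a compact set. Moreover, $\eps^{-1/2}(\log_{X_0}X_\eps-B_\eps)\to0$ in $Q$-probability.
\end{itemize}

\subsection{Schr\"odinger Bridge}
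For a function $h$ on $M$, define the \textbf{trapezoid error} and its conditional mean by
\[
A_\eps h:=\int_0^\eps h(X_t)dt-\frac\eps2\big(h(X_0)+h(X_\eps)\big),\qquad T_\eps h(x,z):=\E[A_\eps h\,|\,X_0=x,X_\eps=z].
\]
Write $A=A_\eps\psi$ and $G(x,z)=\log\E[e^A\,|\,X_0=x,X_\eps=z]$. By \eqref{eq:girsanov},
\begin{align}\label{eq:G}
G=\log(k_\eps/p_\eps)+\tfrac12W\oplus W-\tfrac\eps2\psi\oplus\psi .
\end{align}
Since $W\in L^1(\mu)$, replacing $R_{0\eps}$ by the endpoint law of $R_\mu$ changes the objective defining $\pi^\eps$ by a constant. This law is equivalent to $\mu\otimes\mu$, and the coupling $\ell_\eps$ has finite entropy relative to it. Under these two conditions the minimizer exists, is unique, and has a density of the form $e^{f_1(x)+f_2(z)}$ with $f_1,f_2$ real and measurable \cite[Theorem 2.1]{Nut22}. By uniqueness $\pi^\eps$ is symmetric. Hence there is a measurable $f=f_\eps:M\to\mathbb R$ with
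\begin{align}\label{eq:r}
r:=\frac{d\pi^\eps}{d\ell_\eps}=e^{f\oplus f+G}.
\end{align}
The dynamic bridge on $[0,\eps]$ is $\mathbf P^\eps=e^{f(X_0)+f(X_\eps)+A}Q$. The entropic interpolation $\mu^\eps_t$, $t\in[0,1]$, is the law of $X_{t\eps}$ under $\mathbf P^\eps$.

A standard truncation cancels $f$ without assuming that it is integrable.

\begin{proposition}\label{prop:cancel}
Let $\cR Q$ be a probability measure under which $X_0$ and $X_\eps$ have law $\mu$. If $(\cR-1)(f(X_0)+f(X_\eps))$ has $Q$-integrable negative part, then it is integrable with mean zero.
\end{proposition}
\begin{proof}
The mean is zero for $f_k=(-k)\vee f\wedge k$ in place of $f$. Truncation is odd, nondecreasing and $1$-Lipschitz, so $f_k\oplus f_k$ lies between $0$ and $f\oplus f$. Fatou's lemma gives integrability, and dominated convergence gives the mean.
\end{proof}

\subsection{The Trapezoid Error}
The first estimate rests on the forward and backward martingale decomposition of Lyons and Zheng \cite{LZ88}.

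\begin{proposition}\label{prop:LZ}
Let $h\in C^1(M)$ and $N=\int_0^\eps(\frac\eps2-t)\langle\nabla h(X_t),dB_t\rangle$. Then
\begin{align}\label{eq:LZ}
A_\eps h=\tfrac12(N+N\circ\iota),\qquad \|A_\eps h\|_p\le C_p\,\eps^{3/2}\|\nabla h\|_p\quad(p\ge2).
\end{align}
If also $h\in W^{1,p}(\mu)$ with $2\le p<4$, then $\E[(A_\eps h)^4\wedge(A_\eps h)^2]=o(\eps^{3p/2})$.
\end{proposition}
\begin{proof}
For smooth $h$, integration by parts in time gives
\begin{align}\label{eq:ito}
A_\eps h=\int_0^\eps(\tfrac\eps2-t)\,dh(X_t)=N+\int_0^\eps(\tfrac\eps2-t)\cL h(X_t)dt .
\end{align}
The left side is even under $\iota$ and the last integral is odd. This proves the identity, which extends to $C^1$ functions by local approximation. The bound follows from the Burkholder--Davis--Gundy inequality and stationarity.

For the last claim, write $h=h_1+h_2$ with $h_1\in C_c^\infty(M)$ and $\|\nabla h_2\|_p$ as small as we please. Since $(a+b)^4\wedge(a+b)^2\le16(a^4+|b|^p)$, the expectation is at most $C\eps^6\|\nabla h_1\|_4^4+C\eps^{3p/2}\|\nabla h_2\|_p^p$.
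\end{proof}

For a symmetric $2$-tensor field $\Sigma$, put $\Xi_\eps[\Sigma]=\eps^{-1}\Sigma_{X_0}(B_\eps,B_\eps)-\Tr\Sigma_{X_0}$. Its law does not depend on $\eps$, and
\begin{align}\label{eq:iso}
\E\big[\Xi_\eps[\Sigma]\,\Xi_\eps[\Sigma']\big]=2\int_M\langle\Sigma,\Sigma'\rangle\,d\mu .
\end{align}

\begin{proposition}\label{prop:linear}
If $h\in\Dom(\cL)$, then $T_\eps h=-\frac{\eps^2}{12}\Xi_\eps[\nabla^2h]+o(\eps^2)$ in $L^2(Q)$. If $h\in C^1(M)\cap W^{1,2}(\mu)$, then $\|T_\eps h\|_2=o(\eps^{3/2})$.
\end{proposition}
\begin{proof}
In the first two steps, $h\in C_c^\infty(M)$.

\textbf{Step 1: A uniform bound.} We use the argument behind Bismut's formula \cite{EL94}. For $u\in C_c^\infty(M)$, we have $u(X_\eps)=P_\eps u(X_0)+\int_0^\eps\langle\nabla P_{\eps-t}u(X_t),dB_t\rangle$. By It\^o's isometry and (C4), for $v\in T_xM$,
\[
\E_x\Big[u(X_\eps)\int_0^\eps(\tfrac\eps2-t)\langle D_tv,dB_t\rangle\Big]=\langle\nabla P_\eps u(x),v\rangle\int_0^\eps(\tfrac\eps2-t)dt=0 .
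\]
So this stochastic integral has conditional mean zero given the endpoints. Take $v=\nabla h(x)$ and subtract it from \eqref{eq:ito}. With $Y_t=\nabla h(X_t)-D_t\nabla h(X_0)$, we get
\begin{align}\label{eq:reduced}
T_\eps h=\E\Big[\int_0^\eps(\tfrac\eps2-t)\langle Y_t,dB_t\rangle+\int_0^\eps(\tfrac\eps2-t)\cL h(X_t)dt\,\Big|\,X_0,X_\eps\Big].
\end{align}
By (C4) and integration by parts,
\begin{align*}
\E|Y_t|^2&\le(1+e^{Kt})\|\nabla h\|_2^2-2\int\langle\nabla P_th,\nabla h\rangle d\mu\\
&=(e^{Kt}-1)\|\nabla h\|_2^2+4\int(P_th-h)\cL h\,d\mu\le Ct\big(\|\nabla h\|_2^2+\|\cL h\|_2^2\big).
\end{align*}
Therefore
\begin{align}\label{eq:uniform}
\|T_\eps h\|_2\le C\eps^2\big(\|\nabla h\|_2+\|\cL h\|_2\big).
\end{align}

\textbf{Step 2: The limit.} The second integral in \eqref{eq:reduced} is $o(\eps^2)$ in $L^2$, because its weight has mean zero and $\cL h$ is bounded and continuous. Let $\mathsf H=\nabla^2h(X_0)$. By It\^o's formula, $\nabla h(X_t)-\nabla h(X_0)=\mathsf HB_t+o(\sqrt t)$ in $L^2$. By (C4) and (L), $(D_t-\mathrm{Id})\nabla h(X_0)=O(t)$ in $L^2$. Put $q_t=\mathsf H(B_t,B_t)-t\Tr\mathsf H$. Up to $o(\eps^2)$, the first integral in \eqref{eq:reduced} is then
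\[
\frac12\int_0^\eps(\tfrac\eps2-t)\,dq_t=-\frac{\eps^2}{12}\Xi_\eps[\nabla^2h]+I_\eps,\qquad I_s:=\frac12\int_0^sq_t\,dt-\frac s6q_s .
\]
The variable $\Xi_\eps[\nabla^2h]$ is bounded in $L^4$, and by (L) it differs from a function of $(X_0,X_\eps)$ by $o(1)$ in probability. Conditioning on the endpoints therefore changes it by $o(1)$ in $L^2$.

It remains to prove $\E[I_\eps|X_0,X_\eps]=o(\eps^2)$ in $L^2$. As $\|I_\eps\|_4\le C\eps^2$, it is enough to show that $\E[F(X_0,X_\eps)I_\eps]=o(\eps^2)$ uniformly over $|F|\le1$. Fix $\eta\in(0,1)$ and let $s=(1-\eta)\eps$, so that $\|I_\eps-I_s\|_2\le C\sqrt\eta\,\eps^2$. Since $\E[q_t|X_0,B_s]=(t/s)^2q_s$ for $t\le s$, we have $\E[I_s|X_0,B_s]=0$. With $\tilde F(x,\cdot)=P_{\eta\eps}F(x,\cdot)$, the Markov property gives
\[
\E[F(X_0,X_\eps)I_s]=\E\big[\big(\tilde F(X_0,X_s)-\tilde F(X_0,\exp_{X_0}B_s)\big)I_s\big].
\]
By (C1), the difference in parentheses is at most $2\wedge C(\eta\eps)^{-1/2}d(X_s,\exp_{X_0}B_s)$ in absolute value, and this tends to $0$ in $L^2$ by (L). Now let $\eta\downarrow0$.

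\textbf{Step 3: Density.} Bochner's formula gives $\|\nabla^2h\|_2^2\le4\|\cL h\|_2^2+K\|\nabla h\|_2^2$ on $C_c^\infty(M)$. Together with \eqref{eq:iso} and \eqref{eq:uniform}, this extends the first claim to $\Dom(\cL)$. The second claim holds on $C_c^\infty(M)$ by \eqref{eq:uniform}, and it extends by \eqref{eq:LZ}.
\end{proof}

\section{Exact Rate of the Diffusion Approximation}\label{sec:main}
Let $\Hmin_\eps$ be the smaller of $H(\pi^\eps|\ell_\eps)$ and $H(\ell_\eps|\pi^\eps)$, and recall that $J_\eps$ is their sum.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold.
\begin{itemize}
\item[(a)] We always have $\liminf_{\eps\downarrow0}\eps^{-4}\Hmin_\eps\ge\frac1{144}\|\nabla^2\psi\|_2^2$.
\item[(b)] If $|\nabla V|\in L^8(\mu)$, then in $[0,\infty]$
\[
\lim_{\eps\downarrow0}\eps^{-4}H(\pi^\eps|\ell_\eps)=\lim_{\eps\downarrow0}\eps^{-4}H(\ell_\eps|\pi^\eps)=\tfrac1{144}\|\nabla^2\psi\|_2^2 .
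\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:three}
Let Assumption \ref{ass} hold, and let $|\nabla\psi|\in L^2(\mu)$.
\begin{itemize}
\item[(a)] With $C_\eps=\int_0^1\int_M|\nabla\psi|^2d\mu_t^\eps\,dt$, we have $J_\eps\le H(\mathbf P^\eps|Q)+2H(Q|\mathbf P^\eps)\le\frac12C_\eps\,\eps^3$.
\item[(b)] If $|\nabla V|\in L^6(\mu)$, then $J_\eps=o(\eps^3)$.
\end{itemize}
\end{theorem}

\begin{remark}
The rate $o(\eps^2)$ in \cite[Theorem 1]{MP25} requires $\limsup_{\eps\downarrow0}C_\eps<\infty$, and this already forces $|\nabla\psi|\in L^2(\mu)$. Indeed, $H(\mathbf P^\eps|R_\mu)\le H(Q|R_\mu)\to0$, so $\mathbf P^\eps-Q\to0$ in total variation, and hence $\liminf C_\eps\ge\|\nabla\psi\|_2^2$. Thus Theorem \ref{thm:three}(a) gives $O(\eps^3)$ whenever that result applies. Our other statements assume nothing about the entropic interpolation.
\end{remark}

\subsection{The Lower Bound}
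For $\eta\in(0,1]$, both $r\log r-r+1$ and $r-1-\log r$ are at least $\frac12e^{-\eta}(|\log r|\wedge\eta)^2$. Hence
\begin{align}\label{eq:entropy-lower}
\int(|\log r|\wedge\eta)^2\,d\ell_\eps\le2e^\eta\,\Hmin_\eps .
\end{align}
We first linearize \eqref{eq:r} on compact sets.

\begin{proposition}\label{prop:local}
Fix $\eta\in(0,1]$, a compact set $\sK\subset M$, and $\tilde\psi\in C^1_c(M)$ equal to $\psi$ near $\sK$. Along any sequence $\eps\downarrow0$ on which $\Hmin_\eps=O(\eps^3)$, we have on $\sK\times\sK$
\[
\mathbf 1_{\{|\log r|\le\eta\}}\log r=\bar f\oplus\bar f+T_\eps\tilde\psi+\mathcal E,
\]
where $\|\bar f\|_2=O(\eps^{3/2})$, $\|\mathcal E\|_\infty=O(1)$ and $\|\mathcal E\|_1=O(\eps^3)$.
\end{proposition}
\begin{proof}
Choose a compact neighborhood $\sK'$ of $\sK$ near which $\tilde\psi=\psi$. Put $\tilde A=A_\eps\tilde\psi$ and $\tilde G=T_\eps\tilde\psi$. Both are uniformly $O(\eps)$, and both have second moment $O(\eps^3)$ by \eqref{eq:LZ}.

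On paths with endpoints in $\sK'$ we have $e^A\le CZ_\eps$, and $A=\tilde A$ unless the path leaves $\{\psi=\tilde\psi\}$. By (L), such paths leave this set with probability $O(\eps^3)$ under both $Q$ and $R_\mu$. Expanding $e^{\tilde A}$ and $e^{\tilde G}$ to first order gives $\int_{\sK'\times\sK'}|e^G-e^{\tilde G}|d\ell_\eps=O(\eps^3)$, and so
\begin{align}\label{eq:G-local}
\int_{\sK'\times\sK'}\big(|G-\tilde G|\wedge1\big)\,d\ell_\eps=O(\eps^3).
\end{align}
Let $\hat f=\mathbf 1_{\sK'}((-1)\vee f\wedge1)$. On $\sK'\times\sK'$ we have $|\hat f\oplus\hat f|\le|f\oplus f|\wedge2$. Thus \eqref{eq:r}, \eqref{eq:entropy-lower} and \eqref{eq:G-local} give
\[
2\int\hat f^2\,P_\eps\mathbf 1_{\sK'}\,d\mu+2\|P_{\eps/2}\hat f\|_2^2=\int_{\sK'\times\sK'}(\hat f\oplus\hat f)^2\,d\ell_\eps=O(\eps^3).
\]
For small $\eps$, $P_\eps\mathbf 1_{\sK'}\ge\frac12$ on $\sK$. So $\bar f=\mathbf 1_{\sK}\hat f$ satisfies $\|\bar f\|_2^2=O(\eps^3)$.

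With this choice $\mathcal E$ is bounded. The subset of $\sK\times\sK$ on which $|\log r|>\eta$ or $\max\{|f(x)|,|f(z)|,|G-\tilde G|\}>1$ has measure $O(\eps^3)$. Elsewhere $\mathcal E=G-\tilde G$, and \eqref{eq:G-local} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
We may assume that $\eps^{-4}\Hmin_\eps\to\lambda<\infty$ along a sequence realizing the lower limit. Let $\Sigma$ be a smooth, compactly supported, symmetric $2$-tensor field. Choose $a,b\in C_c^\infty(M\times M)$ with $a(x,z)=\Sigma_x(\log_xz,\log_xz)$ near the diagonal and $b(x,x)=\Tr\Sigma_x$. We test against $F_\eps=a/\eps-b$. By (L), $F_\eps$ is bounded in $L^4(\ell_\eps)$ and $F_\eps(X_0,X_\eps)-\Xi_\eps[\Sigma]\to0$ in $L^2$. By \eqref{eq:iso} and Proposition \ref{prop:linear},
\begin{align}\label{eq:test}
\|F_\eps\|_2\to\sqrt2\,\|\Sigma\|_2,\qquad \frac1{\eps^2}\int F_\eps\,T_\eps h\,d\ell_\eps\to-\frac16\int\langle\Sigma,\nabla^2h\rangle d\mu\quad(h\in C_c^\infty(M)).
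\end{align}
For $\theta\in[0,1]$, let $\cL^\theta=\theta\cL_x+(1-\theta)\cL_z$ act on functions of $(x,z)$. Then $\cL^\theta a\in C^2_c(M\times M)$, and on the diagonal $a=0$ and $\cL^\theta a=b$. By reversibility and Dynkin's formula, applied twice to $a$ and once to $b$,
\[
\E[F_\eps(X_0,X_\eps)\,|\,X_{\theta\eps}=y]=(P_{\theta\eps}\otimes P_{(1-\theta)\eps})F_\eps(y,y)=O(\eps)
\]
uniformly in $y$ and $\theta$. It follows that for all $h\in L^1(\mu)$,
\begin{align}\label{eq:test-bounds}
\Big|\int F_\eps\,(h\oplus h)\,d\ell_\eps\Big|\le C\eps\|h\|_1,\qquad\Big|\int F_\eps\,T_\eps h\,d\ell_\eps\Big|\le C\eps^2\|h\|_1 .
\end{align}
The second bound extends \eqref{eq:test} to $h\in C^1_c(M)$, with the Hessian read as a distribution.

Now apply Proposition \ref{prop:local} with $\sK\times\sK$ containing the supports of $a$ and $b$, and integrate against $F_\eps\,d\ell_\eps$. The term with $\bar f$ is $O(\eps^{5/2})$ by \eqref{eq:test-bounds}. The term with $\mathcal E$ is at most $\|F_\eps\|_4\|\mathcal E\|_{4/3}=O(\eps^{9/4})$. Divide by $\eps^2$, and bound the left side by Cauchy--Schwarz and \eqref{eq:entropy-lower}. This yields
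\[
\frac16\Big|\int\langle\Sigma,\nabla^2\psi\rangle d\mu\Big|\le\sqrt2\,\|\Sigma\|_2\sqrt{2e^\eta\lambda}.
\]
Since $\Sigma$ and $\eta$ are arbitrary, the Riesz representation theorem gives $\|\nabla^2\psi\|_2^2\le144\lambda$.
\end{proof}

\subsection{The Upper Bound}
The linearization can fail at points where
\[
\Lambda(x):=\eps\Phi(x)+\int_0^\eps P_t\Phi(x)\,dt
\]
is not small. We begin with estimates that remain valid there.

Let $\varrho=(\eps+d_x^2)^{1/2}$. Off the cut locus of $x$ we have $|\nabla\varrho|\le1$ and, by Laplacian comparison, $\Delta\varrho\le C\eps^{-1/2}$. The cut locus contributes a nonpositive term to It\^o's formula \cite[Section 3.5]{Hsu02}. So under $Q_x$ there is a continuous martingale $N^x$, with $N^x_0=0$ and $\langle N^x\rangle_t\le t$, such that $\varrho(X_t)\le C\sqrt\eps+N^x_t+\frac12\int_0^t|\nabla U(X_s)|ds$ for $t\le\eps$. Consequently
\begin{align}\label{eq:radial}
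\frac{d^2(x,X_t)}\eps\le C\Big(1+\frac{(N^x_t)^2}\eps+\int_0^t\Phi(X_s)ds\Big).
\end{align}
This proves the first of the two bounds
\begin{align}\label{eq:displacement}
P_td_x^2(x)\le C\eps(1+\Lambda(x)),\qquad (S_td_x(x))^2\le C\eps(1+\Lambda(x))\qquad(t\le\eps).
\end{align}
For the second, apply the entropy inequality to $-\lambda d_x$, and use (C2) for $S_t$ and $H(Q_x|R_x)\le\Lambda(x)$. This gives $S_td_x(x)\le P_td_x(x)+\Lambda(x)/\lambda+C\lambda\eps$ for $\lambda>0$, and we take $\lambda^2=(1+\Lambda(x))/\eps$.

The next bound is proved in the Appendix. It matters that the coefficient of $d^2/\eps$ can be made arbitrarily small.

\begin{proposition}\label{prop:kernel}
For every $\delta>0$ there is $C(\delta)$ such that, for all small $\eps$ and almost all $(x,z)$,
\[
G(x,z)\le\frac\delta\eps d^2(x,z)+C(\delta)\big(1+\Lambda(x)+\Lambda(z)\big).
\]
\end{proposition}

\begin{proposition}\label{prop:upper}
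Let $q\in\{3,4\}$, $\Phi\in L^q(\mu)$ and $|\nabla\psi|\in L^{2q/3}(\mu)$. Put $\Gamma=T_\eps\psi$, and suppose that $\eps^{-q}\Gamma^2$ is uniformly integrable along every sequence $\eps\downarrow0$. Then $J_\eps\le\|\Gamma\|_2^2+o(\eps^q)$.
\end{proposition}
\begin{proof}
Let $\sB=\{\Lambda>\frac12\}$ and $\sO=\sB^c\times\sB^c$. Since $\Lambda/\eps\to2\Phi$ in $L^q(\mu)$,
\begin{align}\label{eq:bad}
\int_{\sB}(1+\Lambda)\,d\mu\le C\int_{\sB}\Lambda^q\,d\mu=o(\eps^q).
\end{align}

\textbf{Step 1: Paths on which $A$ is large.} Let $\beta=\E[e^A\mathbf 1_{\{A>1\}}|X_0,X_\eps]$. We claim that for some $\delta_0\in(0,\gamma_0]$,
\begin{align}\label{eq:rare}
\int_{\sO}\beta\,e^{\delta_0d^2/\eps}\,d\ell_\eps=o(\eps^q).
\end{align}
Put $\Omega_t=\{\int_0^t\Phi(X_s)ds\le\frac12\}$. For a path with endpoints in $\sO$ we have $|A-\int_0^\eps\psi(X_t)dt|\le\frac12$. For such a path, $A>1$ implies that $\Omega_\eps$ fails, and $e^A\le Z_\eps+Z_\eps\circ\iota$ by \eqref{eq:girsanov}. By reversibility, the left side of \eqref{eq:rare} is at most
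\begin{align}\label{eq:rare2}
2\,\E_{R_\mu}\big[e^{\delta_0d^2(X_0,X_\eps)/\eps};\ \Omega_\eps^c,\ X_0\notin\sB\big].
\end{align}
Let $\Phi_\eps=\Phi\mathbf 1_{\{\Phi>1/(4\eps)\}}$. On $\Omega_\eps^c$ we have $\int_0^\eps\Phi(X_t)\mathbf 1_{\Omega_t}dt=\frac12$, and therefore
\[
\mathbf 1_{\Omega_\eps^c}\le4\int_0^\eps\Phi_\eps(X_t)\mathbf 1_{\Omega_t}\,dt .
\]
For $x\notin\sB$, (C1) and \eqref{eq:displacement} give $S_{\eps-t}d_x(y)\le C(\sqrt\eps+d(x,y))$. Then (C2) gives $S_{\eps-t}e^{\delta_0d_x^2/\eps}(y)\le Ce^{C\delta_0d^2(x,y)/\eps}$, with $C$ independent of $\delta_0\le\gamma_0$. By the Markov property at time $t$, \eqref{eq:rare2} is at most
\[
C\int_0^\eps\E\big[\Phi_\eps(X_t)\,Z_t\,e^{C\delta_0d^2(X_0,X_t)/\eps};\ \Omega_t\big]dt .
\]
Reverse time on $[0,t]$. This preserves $\Omega_t$ and turns $\Phi_\eps(X_t)$ into $\Phi_\eps(X_0)$. It turns $Z_t$ into $Z_t^{-1}\exp(2\int_0^t\psi(X_s)ds)$, which is at most $eZ_t^{-1}$ on $\Omega_t$.

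On $\Omega_t$ we have $\int_0^t|\nabla W(X_s)|^2ds\le1$. So there $Z_t^{-2}$ is at most a constant times the stochastic exponential of $-\int\langle\nabla W,dB\rangle$, and $\E_x[Z_t^{-2};\Omega_t]\le C$ for all $x$. By \eqref{eq:radial}, also $\E_x[e^{2C\delta_0d^2(x,X_t)/\eps};\Omega_t]\le C$ for all $x$, once $\delta_0$ is small. Cauchy--Schwarz under $Q_x$ now bounds \eqref{eq:rare2} by
\[
C\eps\int\Phi_\eps\,d\mu\le C\eps^q\int_{\{\Phi>1/(4\eps)\}}\Phi^q\,d\mu=o(\eps^q).
\]
This proves \eqref{eq:rare}. From now on we use Proposition \ref{prop:kernel} with $\delta=\delta_0/2$.

\textbf{Step 2: Removing the potentials.} By Jensen's inequality, $G\ge\Gamma$. Hence $((r-1)G)_+\le rG_++|\Gamma|$. This is $\ell_\eps$-integrable by Proposition \ref{prop:kernel}, because $\mu$ has a second moment. Since $(r-1)\log r\ge0$, Proposition \ref{prop:cancel} applies with $\cR=r(X_0,X_\eps)$. It gives $J_\eps=\int(r-1)\log r\,d\ell_\eps=\int(r-1)G\,d\ell_\eps<\infty$. Therefore
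\[
J_\eps=\int\Theta\,d\ell_\eps,\qquad\Theta:=(r-1)(2G-\log r).
\]
The function $\Theta$ is positive only if $\tau=\log r$ lies between $0$ and $2G$. In that case $\Theta\le e^{2G_+}\tau(2G-\tau)$. So in all cases
\begin{align}\label{eq:young}
\Theta\le G^2e^{2G_+}.
\end{align}

\textbf{Step 3: The integral over $\sO$.} Let $\sigma=\E[A^2\wedge|A|\,|\,X_0,X_\eps]$. Proposition \ref{prop:LZ} with $p=2q/3$ gives $\|\sigma\|_2^2=o(\eps^q)$. From $e^A\mathbf 1_{\{A\le1\}}\le\min\{e,\,1+A+A^2\wedge|A|\}$ we get
\[
0\le G-\Gamma\le\sigma+\beta,\qquad\beta\le e^G\le e+\beta .
\]
On $\sO_1=\sO\cap\{G\le2\}$ we have $\beta^2\le e^2\beta$, so $\int_{\sO_1}(G-\Gamma)^2d\ell_\eps=o(\eps^q)$ by \eqref{eq:rare}. Thus $\eps^{-q}G^2\mathbf 1_{\sO_1}$ is uniformly integrable, and $G\mathbf 1_{\sO_1}\to0$ in probability. As $e^{2G_+}$ is bounded on $\sO_1$, \eqref{eq:young} gives
\[
\int_{\sO_1}\Theta\,d\ell_\eps\le\|\Gamma\|_2^2+o(\eps^q).
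\]
On $\sO\setminus\sO_1$ we have $e^G\le2\beta$. By \eqref{eq:young} and Proposition \ref{prop:kernel}, $\Theta\le e^{3G}\le C\beta e^{\delta_0d^2/\eps}$ there. By \eqref{eq:rare}, this region contributes at most $o(\eps^q)$.

\textbf{Step 4: The integral over $\sO^c$.} Where $r\le1$, we have $\Theta\le G_-^2\le\Gamma^2$. Since $\ell_\eps(\sO^c)\to0$, uniform integrability bounds this contribution by $o(\eps^q)$.

Where $r>1$, we have $\Theta\le r(2G-\log r)_+$. By symmetry it suffices to integrate this bound over $\sB\times M$. By (C2) and \eqref{eq:displacement}, we can choose $C'$ so that
\[
u(x,z)=\frac{\delta_0}\eps d^2(x,z)-C'(1+\Lambda(x))\quad\text{satisfies}\quad\int e^{u(x,z)}\ell_\eps(dz|x)\le1 .
\]
Since $r(u-\log r)_+\le e^u$, Proposition \ref{prop:kernel} gives
\[
r(2G-\log r)_+\le e^u+Cr\big(1+\Lambda(x)+\Lambda(z)\mathbf 1_{\sB}(z)\big).
\]
Both marginals of $r\ell_\eps$ equal $\mu$. So the integral over $\sB\times M$ is at most $C\int_{\sB}(1+\Lambda)d\mu$, which is $o(\eps^q)$ by \eqref{eq:bad}.
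\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By part (a), we may assume $\|\nabla^2\psi\|_2<\infty$. Proposition \ref{prop:moments} gives $|\nabla\psi|\in L^{8/3}(\mu)$ and $\Phi\in L^4(\mu)$. By H\"older's inequality $\langle\nabla U,\nabla\psi\rangle\in L^2(\mu)$, so $\psi\in\Dom(\cL)$. By Proposition \ref{prop:linear} and \eqref{eq:iso}, $\eps^{-4}(T_\eps\psi)^2$ is uniformly integrable along every sequence $\eps\downarrow0$, and its mean tends to $\frac1{72}\|\nabla^2\psi\|_2^2$. Proposition \ref{prop:upper} gives $\limsup\eps^{-4}J_\eps\le\frac1{72}\|\nabla^2\psi\|_2^2$. By part (a), each of the two summands of $\eps^{-4}J_\eps$ has lower limit at least half of this number. Both therefore converge to that half.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
For (b), Proposition \ref{prop:moments} gives $\Phi\in L^3(\mu)$. Then Proposition \ref{prop:linear} gives $\|T_\eps\psi\|_2^2=o(\eps^3)$, and Proposition \ref{prop:upper} applies with $q=3$.

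For (a), let $N$ be as in Proposition \ref{prop:LZ} with $h=\psi$. Its quadratic variation $\cS=\int_0^\eps(\frac\eps2-t)^2|\nabla\psi(X_t)|^2dt$ is invariant under $\iota$. By \eqref{eq:LZ} and Cauchy--Schwarz,
\[
\E A=0,\qquad\E e^{2A-2\cS}\le\E e^{2N-2\cS}\le1 .
\]
Let $\cR=d\mathbf P^\eps/dQ$. Then $\E[\cR\cS]\le\frac14C_\eps\eps^3$, which we may assume finite. Fenchel's inequality gives $\cR(2A-2\cS)\le\cR\log\cR-\cR+e^{2A-2\cS}$. As $f(X_0)+f(X_\eps)=\log\cR-A$, it follows that
\[
2(\cR-1)\big(f(X_0)+f(X_\eps)\big)\ge\cR\log\cR-2\log\cR+\big(\cR-e^{2A-2\cS}\big)+2A-2\cR\cS .
\]
The right side has integrable negative part, so the left side has mean zero by Proposition \ref{prop:cancel}. Taking expectations yields $H(\mathbf P^\eps|Q)+2H(Q|\mathbf P^\eps)\le2\E[\cR\cS]$. Finally, passing to the endpoint laws does not increase either relative entropy.
\end{proof}

\subsection{A Consequence}
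By \cite[Theorem 2]{MP25}, the conditional expectation operators of $\pi^\eps$ agree with $P_\eps$ to first order in $\eps$. With our rates, the same transport inequality argument gives agreement to second order.

\begin{corollary}
In the setting of Theorem \ref{thm:three}(b), let $\xi\in\Dom(\cL^2)$ be Lipschitz. Then in $L^2(\mu)$,
\[
\int\xi(z)\,\pi^\eps(dz|\cdot)=\xi+\eps\cL\xi+\frac{\eps^2}2\cL^2\xi+o(\eps^2).
\]
\end{corollary}
\begin{proof}
By (C2) and the entropy inequality,
\[
\Big|\int\xi(z)\,\pi^\eps(dz|x)-P_\eps\xi(x)\Big|^2\le C\eps\,\Lip(\xi)^2H\big(\pi^\eps(\cdot|x)\,\big|\,\ell_\eps(\cdot|x)\big).
\]
The $\mu$-integral of the right side is $o(\eps^4)$. It remains to expand $P_\eps\xi$ to second order.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
The following examples satisfy Assumption \ref{ass}.
\begin{itemize}
\item[(a)] Let $\omega(\eps)>0$ tend to $0$ as $\eps\downarrow0$. On the circle with $\mu$ uniform, there is $V\in C^3$ with $\limsup_{\eps\downarrow0}\Hmin_\eps/(\eps^3\omega(\eps))=\infty$.
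\item[(b)] On $\mathbb R$, there are smooth $U,V$ with $\psi''\in L^2(\mu)$ and $V'\in L^p(\mu)$ for all $p<8$, such that $\limsup_{\eps\downarrow0}\eps^{-4}\Hmin_\eps=\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
The first example satisfies all hypotheses of \cite[Theorem 1]{MP25}. In the second, $\cU$ and $\cV$ are unbounded below, which Assumption \ref{ass} allows and \cite{MP25} does not.
\end{remark}

\begin{proof}[Proof of (a)]
Work on $\mathbb R/2\pi\mathbb Z$. Choose increasing integers $n_j\ge2^j$ with $\omega(n_j^{-2})\le8^{-j}$, and set $\psi_0(x)=\sum_j2^{-j}n_j^{-1}\cos(2n_jx)$. This is a $C^1$ function. Let $e^{-V/2}$ be the positive principal eigenfunction of $\frac12\partial_x^2+\psi_0$. Then $V\in C^3$, and $\psi-\psi_0$ is constant.

Take $n=n_j$, $\eps=n^{-2}$, $\gamma=e^{-1/2}/(1+e^{-2})$, and
\[
F(x,z)=\cos(n(x+z))-\gamma\big(\cos2nx+\cos2nz\big).
\]
Under $Q$ the process is a Brownian motion, so
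\[
\E[F(X_0,X_\eps)|X_{\theta\eps}=y]=\phi(\theta)\cos2ny,\qquad\phi(\theta)=e^{-1/2}-\gamma\big(e^{-2\theta}+e^{-2(1-\theta)}\big).
\]
The function $\phi$ vanishes at $0$ and $1$ and is positive in between. Hence $F$ is orthogonal in $L^2(\ell_\eps)$ to every $h\oplus h$, and $\int F\,T_\eps\psi\,d\ell_\eps=c2^{-j}\eps^{3/2}$ with $c=\frac12\int_0^1\phi$.

By Theorem \ref{thm:three}(b), Proposition \ref{prop:local} applies with $\sK=M$. With \eqref{eq:entropy-lower} it gives $c2^{-j}\eps^{3/2}\le C\Hmin_\eps^{1/2}+C\eps^3$. Since $\eps^{3/2}\le8^{-j}$, we obtain $\Hmin_\eps\ge c'4^{-j}\eps^3\ge c'2^j\omega(\eps)\eps^3$ for large $j$.
\end{proof}

\begin{proof}[Proof of (b)]
We place rescaled copies of one well along the line. In the center of each copy $\psi$ is affine, yet the two couplings differ there. For a function $F$ of two variables, write
\[
\Box F(y,z,y',z')=F(y,z)+F(y',z')-F(y,z')-F(y',z).
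\]
This operation annihilates functions of one variable.

\textbf{Step 1: The model well.} Let $e^{-u/2}$ be the ground state of $-\frac12\partial_y^2+y^4+y$, and let $v(y)=u(-y)$. Up to a common constant $E$, the reciprocal characteristics of $u$ and $v$ are $y^4+y$ and $y^4-y$. Ground states of convex potentials are log-concave \cite{BL76}, so $u$ is convex. It solves $u''=\frac12(u')^2-4(y^4+y-E)$. This forces $|u'|\le C(1+y^2)$, since otherwise $u'$ would blow up at a finite point. All derivatives of $u$ then have polynomial growth.

Let $p^u_t,p^v_t$ be the Lebesgue transition densities of the diffusions with potentials $u,v$. Let $b$ be a Brownian bridge from $y$ to $z$ on $[0,t]$, and let $\zeta_s=s(t-s)/2$. Tilting the law of $b$ by $\exp(\pm\int_0^tb_sds)$ shifts it by $\pm\zeta$, with normalizing constant $\exp(\pm t(y+z)/2+t^3/24)$. By the Feynman--Kac formula, up to functions of $y$ alone or $z$ alone, $\log(p^v_t/p^u_t)(y,z)$ therefore equals
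\[
\log\frac{\mathbb E\,e^{-\int_0^t(b_s+\zeta_s)^4ds}}{\mathbb E\,e^{-\int_0^t(b_s-\zeta_s)^4ds}}=-4t^3\int_0^1\theta(1-\theta)\big((1-\theta)y+\theta z\big)^3d\theta+o(t^3)\qquad(t\downarrow0).
\]
The last integral has a positive mixed derivative on $(0,1)^2$. So we can fix $t>0$ for which the continuous function $\Box\log(p^v_t/p^u_t)$ is not identically zero on $[0,1]^4$.

\textbf{Step 2: Gluing.} Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define $u_j$ by $u_j=u$ on $[-j,j]$ and $u_j''(y)=\chi(y/j)u''(y)$. Then $u_j$ is convex, and it is affine on each half line $\pm y\ge2j$. Uniformly in large $j$, we have $u_j\ge c|y|-C$, and $u_j$ and its first four derivatives are bounded by a fixed polynomial in $|y|$.

For $j\ge j_0$, with $j_0$ large, let $I_j=[e^{3j}-1,e^{3j}+1]$. On $I_j$ put $y=e^j(x-e^{3j})$ and
\[
U(x)=u_j(y)+7j-\log j,\qquad V(x)=u_j(-y)+7j-\log j .
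\]
Near the ends of $I_j$ both functions are affine and increase away from the well. Their values at the ends lie in $[ce^j,e^{2j}]$, and their slopes have size at most $e^{2j}$. On the gap between $I_j$ and $I_{j+1}$, interpolate between the two affine continuations, using a fixed smooth partition of unity rescaled to the length of the gap, which is of order $e^{3j}$. On this gap $U,V\ge ce^j$, their first derivatives are $O(e^{2j})$, and their derivatives of orders two to four are $O(1)$. Continue affinely to the left of $I_{j_0}$, and add a constant to $U$ to normalize $\mu$.

Then $U''$ and $V''$ are bounded below, and $\mu(I_j)$ is of order $je^{-8j}$. Moreover,
\[
\int_{I_j}(x^2+|W|)\,d\mu\le Cje^{-2j},\qquad\int_{I_j}(|U'|^p+|V'|^p)\,d\mu\le C_p\,je^{(p-8)j},\qquad\int_{I_j}|\psi''|^2d\mu\le Ce^{-cj}.
\]
The last bound holds because $\psi''$ vanishes for $|y|\le j$ and is at most $e^{4j}$ times a polynomial in $|y|$ elsewhere. The gaps contribute doubly exponentially small amounts to these integrals. So Assumption \ref{ass} and the stated integrability hold.

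\textbf{Step 3: The lower bound.} Let $\eps_j=te^{-2j}$. In the variable $y$, and with time measured in units of $e^{-2j}$, the two processes agree with the model processes until they leave $[-j,j]$. The models do not explode, so the rescaled transition densities converge in $L^1([0,1]^2)$ to $p^u_t$ and $p^v_t$. In particular, on this square the density of $\ell_{\eps_j}/(je^{-8j})$ converges in $L^1$ to a positive function.

Suppose that $\Hmin_{\eps_j}=o(je^{-8j})$ along a subsequence. By \eqref{eq:entropy-lower}, $\log r\to0$ in Lebesgue measure on the square. But by \eqref{eq:G} and \eqref{eq:r}, $\Box\log r$ converges in measure on $[0,1]^4$ to $\Box\log(p^v_t/p^u_t)$. This contradicts Step 1. Hence $\Hmin_{\eps_j}\ge cje^{-8j}=ct^{-4}j\,\eps_j^4$ for large $j$.
\end{proof}

\begin{thebibliography}{AHMP25}
\bibitem[AHMP25]{AHMP25} M.~Agarwal, Z.~Harchaoui, G.~Mulcahy and S.~Pal. Langevin diffusion approximation to same marginal Schr\"odinger bridge. arXiv:2505.07647, 2025.
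\bibitem[BGL14]{BGL14} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem[BL76]{BL76} H.~J. Brascamp and E.~H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976), 366--389.
\bibitem[CT21]{CT21} G.~Conforti and L.~Tamanini. A formula for the time derivative of the entropic cost and applications. \emph{J. Funct. Anal.} 280 (2021), 108964.
\bibitem[CY75]{CY75} S.~Y. Cheng and S.~T. Yau. Differential equations on Riemannian manifolds and their geometric applications. \emph{Comm. Pure Appl. Math.} 28 (1975), 333--354.
\bibitem[Dav89]{Dav89} E.~B. Davies. \emph{Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.
\bibitem[EL94]{EL94} K.~D. Elworthy and X.-M. Li. Formulae for the derivatives of heat semigroups. \emph{J. Funct. Anal.} 125 (1994), 252--286.
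\bibitem[Hsu02]{Hsu02} E.~P. Hsu. \emph{Stochastic Analysis on Manifolds}. American Mathematical Society, 2002.
\bibitem[L\'eo14]{Leo14} C.~L\'eonard. A survey of the Schr\"odinger problem and some of its connections with optimal transport. \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 1533--1574.
\bibitem[LZ88]{LZ88} T.~J. Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988), 249--271.
\bibitem[MP25]{MP25} G.~Mulcahy and S.~Pal. Diffusion approximations to Schr\"odinger bridges on manifolds. arXiv:2512.18867, 2025.
\bibitem[MP26]{MP26} G.~Mulcahy and S.~Pal. Diffusion approximations to Schr\"odinger bridges and the convergence of entropic potentials. arXiv:2609.22595, 2026.
\bibitem[Nut22]{Nut22} M.~Nutz. \emph{Introduction to Entropic Optimal Transport}. Lecture notes, Columbia University, 2022.
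\bibitem[Tam19]{Tam19} L.~Tamanini. From Harnack inequality to heat kernel estimates on metric measure spaces and applications. arXiv:1907.07163, 2019.
\bibitem[Wan14]{Wan14} F.-Y. Wang. \emph{Analysis for Diffusion Processes on Riemannian Manifolds}. World Scientific, 2014.
\bibitem[YKS26]{YKS26} R.~Yao, Y.-H. Kim and G.~Schiebinger. Quantitative stability of many-marginal Schr\"odinger bridge. arXiv:2604.15191, 2026.
\end{thebibliography}

\section{Appendix}
\subsection{Deferred Proofs}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
Put $w=-W/2$ and $F=|\nabla w|^2$. The definition of $\psi$ reads
\begin{align}\label{eq:riccati}
\Delta w+F=2\psi+\langle\nabla V,\nabla w\rangle .
\end{align}
Let $\chi\in C_c^\infty(M)$ satisfy $0\le\chi\le1$ and $|\nabla\chi|\le1$. By completeness, a sequence of such functions increases to $1$. Set $\nu=\chi^{2q}\mu$ and $b=1+|\nabla V|+1/\chi$. In this proof, norms and integrals are taken under $\nu$, and $\lesssim$ hides constants independent of $\chi$. Then $\|b\|_{2q}\lesssim1$. Since $\nu=\chi^{2q}e^{2w-V}\vol$, every vector field $Y$ of class $W^{1,1}_{\mathrm{loc}}$ satisfies
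\begin{align}\label{eq:ibp}
\Big|\int\big(\Div Y+2\langle\nabla w,Y\rangle\big)\Big|\lesssim\int b|Y| .
\end{align}
Consider the finite quantities
\[
a=\|\nabla w\|_{2q},\qquad s=\|\psi\|_q^{1/2},\qquad s_+=\|\psi_+\|_q^{1/2},\qquad y=\|\nabla\psi\|_{2q/3}^{1/3}.
\]

\textbf{Step 1.} For $\phi\in C^1(M)$, take $Y=\phi\nabla w$ in \eqref{eq:ibp}. By \eqref{eq:riccati},
\[
\int\phi\,(2\psi+F)\lesssim\int\big(|\nabla\phi|+b|\phi|\big)|\nabla w| .
\]
Choose first $\phi=\psi_+^{q-1}$, for which $\phi F\ge0$, and then $\phi=|\psi|^{q-2}\psi$. H\"older's inequality gives $s_+^4\lesssim ay^3+as_+^2$ and $s^4\lesssim ay^3+(a+a^2)s^2$. Thus
\begin{align}\label{eq:s}
s_+^4\lesssim ay^3+a^2,\qquad s\lesssim1+a+y .
\end{align}

\textbf{Step 2.} We use an integral form of the gradient estimate of Cheng and Yau \cite{CY75}. Bochner's formula for $\Delta-\langle\nabla V,\nabla\cdot\rangle$, together with \eqref{eq:riccati}, gives
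\[
\cL F\ge|\nabla^2w|^2+2\langle\nabla w,\nabla\psi\rangle-KF .
\]
Multiply by $F^{q-2}$ and integrate. After integration by parts, the left side is at most $C\int bF^{q-3/2}|\nabla^2w|$. By the inequalities of Young and H\"older,
\[
\int F^{q-2}|\nabla^2w|^2\lesssim\int\big(b^2F^{q-1}+F^{q-3/2}|\nabla\psi|\big)\lesssim a^{2q-2}+a^{2q-3}y^3 .
\]
Also $F\lesssim\psi_++|\nabla^2w|+b^2$ by \eqref{eq:riccati}. Square this, multiply by $F^{q-2}$ and integrate. With \eqref{eq:s} we get
\[
a^4\lesssim s_+^4+1+a^2+ay^3\lesssim1+a^2+ay^3 .
\]
Hence $a+s\lesssim1+y$. Letting $\chi\uparrow1$ proves (a).

\textbf{Step 3.} Let $q=4$ and suppose that $\nabla^2\psi\in L^2(\mu)$. As in Pohozaev's identity, introduce the stress tensor $\mathsf T=\nabla w\otimes\nabla w-(\frac12F+\psi)g$. By \eqref{eq:riccati},
\[
\Div\mathsf T+2\,\mathsf T\nabla w=\langle\nabla V,\nabla w\rangle\nabla w-\nabla\psi .
\]
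Apply \eqref{eq:ibp} to $Y=|\nabla\psi|^{2/3}\,\mathsf T\nabla\psi$. With H\"older's inequality and Step 2, this gives
\[
y^8=\int|\nabla\psi|^{8/3}\lesssim\int(F+|\psi|)\big(|\nabla\psi|^{2/3}|\nabla^2\psi|+b|\nabla\psi|^{5/3}\big)\lesssim(1+y)^2\big(y^2\|\nabla^2\psi\|_2+y^5\big).
\]
The right side has degree seven in $y$. So $y$ is bounded independently of $\chi$, which proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
Fix $\eta\in(0,\frac14)$ and put $s=\eta\eps$. Take $\eps$ so small that $4\kappa(s)\le3/s$, and set $v(x)=\int e^{-4d_x^2/s}\,d\m$. We bound both kernels in \eqref{eq:G} in terms of $v$, which then cancels.

\textbf{Step 1: The reference kernel.} It is known that the Harnack inequality in (C3) yields Gaussian upper bounds; see \cite{Wan14,Tam19}. We derive the form that we need. Let $\phi$ be bounded and $\alpha$-Lipschitz. Davies' estimate \cite[Section 3.2]{Dav89} states that $e^{-\phi}S_te^\phi$ has norm at most $e^{\alpha^2t/2}$ on $L^2(\m)$. Let $h\ge0$ have norm one in $L^2(\m)$. By (C3) with $p=\frac32$ and Cauchy--Schwarz, for every $y$,
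\[
\big(S_s(e^\phi h)(x)\big)^2e^{-3d^2(x,y)/s-2\phi(y)}\le\big(e^{-3\phi}S_s(e^{3\phi}h)\big)^{2/3}(y)\,\big(S_sh^2\big)^{2/3}(y).
\]
By H\"older's inequality and Davies' estimate, the $\m$-integral of the right side is at most $e^{3\alpha^2s}$. Also $2\phi(y)\le2\phi(x)+\alpha^2s+d^2(x,y)/s$. Taking the supremum over $h$, we find that $v(x)<\infty$ and
\[
\big\|e^{\phi-\phi(x)}k_s(x,\cdot)\big\|_{L^2(\m)}\le e^{2\alpha^2s}\,v(x)^{-1/2}.
\]
Apply this with $\phi$ at $x$ and with $-\phi$ at $z$. Since $k_\eps(x,z)=\int k_s(x,\cdot)\,S_{\eps-2s}k_s(z,\cdot)\,d\m$, one more use of Davies' estimate gives
\[
k_\eps(x,z)\le(v(x)v(z))^{-1/2}\exp\big(\phi(x)-\phi(z)+\tfrac12\alpha^2(\eps+6s)\big).
\]
Choose $\phi=\alpha\,(d_x\wedge d(x,z))$ with $\alpha=d(x,z)/(\eps+6s)$. Then
\begin{align}\label{eq:k-upper}
\log k_\eps(x,z)\le-\frac12\log\big(v(x)v(z)\big)-\frac{d^2(x,z)}{2(1+6\eta)\eps}.
\end{align}

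\textbf{Step 2: The target kernel.} We may assume that $\Lambda(x)$ and $\Lambda(z)$ are finite. Let $\nu_z=p_s(z,\cdot)\mu$. The logarithmic inequality in (C3), at time $s$ with $h=p_s(\cdot,z)$, gives
\[
\log p_{2s}(y,z)\ge H(\nu_z|\mu)-\kappa(s)d^2(y,z).
\]
Apply it again at time $\eps-2s$ with $h=p_{2s}(\cdot,z)$ to obtain
\[
\log p_\eps(x,z)\ge H(\nu_z|\mu)-\kappa(s)P_{\eps-2s}d_z^2(z)-\kappa(\eps-2s)d^2(x,z).
\]
Since $e^W\mu=\m$, the entropy inequality for the function $W-4d_z^2/s$ gives
\[
H(\nu_z|\mu)\ge P_sW(z)-\frac4sP_sd_z^2(z)-\log v(z).
\]
Because $|\cL W|+|\nabla W|^2\le C\Phi$, It\^o's formula gives $|P_sW(z)-W(z)|\le C\Lambda(z)$. Together with \eqref{eq:displacement}, these bounds yield
\[
\log p_\eps(x,z)\ge W(z)-\log v(z)-\kappa(\eps-2s)d^2(x,z)-C(\eta)(1+\Lambda(z)).
\]
Average this with the same bound for $x$ and $z$ exchanged, and substitute the result and \eqref{eq:k-upper} into \eqref{eq:G}. The terms in $v$ and $W$ cancel, and $\eps|\psi|\le\Lambda$. The coefficient of $d^2(x,z)/\eps$ is at most
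\[
\frac1{2(1-2\eta)}+\frac{K\eps}2-\frac1{2(1+6\eta)},
\]
which is less than $\delta$ when $\eta$ and $\eps$ are small.
\end{proof}

\end{document}
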